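\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,mathtools,amssymb,amsthm,framed,enumitem,booktabs,tikz}
\usepackage[margin=2.8cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\allowdisplaybreaks
\setlist{nosep}

\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{plain}
\newtheorem{lemma}[defn]{Lemma}
\newtheorem{theorem}[defn]{Theorem}
\newtheorem{cor}[defn]{Corollary}
\newtheorem{prop}[defn]{Proposition}
\newtheorem*{claim}{Claim}
\theoremstyle{remark}
\newtheorem{remark}[defn]{Remark}

\newcommand{\val}{\operatorname{val}}
\newcommand{\capa}{\operatorname{cap}}
\newcommand{\loss}{\operatorname{loss}}
\newcommand{\FD}{F^{\Delta}}
\newcommand{\tFD}{\tilde F^{\Delta}}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}

\title{The Price of Shortsightedness:\\ Optimal Instantaneous Routing in Single-Sink Networks}
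\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In an instantaneous dynamic equilibrium (IDE) of Vickrey's queueing model, particles always follow a path that is shortest at the present moment. Graf and Harks showed that the resulting price of anarchy is at least linear in the flow volume $U$, and suggested that a large loss may be unavoidable when the future is unknown. We determine how much is unavoidable in single-sink networks. We replace the instantaneous travel times by marginal costs that depend only on the traffic now in the network, and prove that IDE for these costs exist. Every such equilibrium is within a factor $3+\ln U$ of the optimal makespan, within $O(\sqrt U)$ of the optimal total travel time, and within $4$ of the optimal sum of arrival times. Its total travel time is also at most $1+1/\eps$ times the optimum for capacities smaller by a factor $1+\eps$. No routing rule that is ignorant of future inflow does better, even with central control: the factors $4$ and $1+1/\eps$ (for $\eps\le1$) are exactly optimal, the makespan bound is optimal up to an additive $\ln\ln U+6$, and the order $\sqrt U$ is optimal.
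\end{abstract}

\section{Introduction}

Vickrey's fluid queueing model~\cite{Vickrey} is a standard description of how congestion develops over time. Every edge $e$ of a directed graph has a transit time $\tau_e$ and a capacity $\nu_e$. Inflow in excess of the capacity is stored in a queue at the entrance of the edge. A particle that finds a queue of volume $q_e$ therefore needs time $\tau_e+q_e/\nu_e$ to traverse $e$.

Route choice in this model has been studied under two assumptions about information. In a \emph{dynamic equilibrium}~\cite{KS,CCL}, particles know the entire future evolution of the queues. In an \emph{instantaneous dynamic equilibrium} (IDE)~\cite{GHS}, they behave like users of a navigation device. At each node they are shown the present cost of every edge, and they enter the first edge of a cheapest path.

Graf and Harks~\cite{GH} quantified the inefficiency of IDE in networks with a single sink. Let $U$ be the total flow volume and $\tau$ the sum of all transit times. For both makespan and total travel time, they bounded the price of anarchy by $O(U\tau)$ from above and, for $U\ge2\tau$, by $\Omega(U\log\tau)$ from below. They read these bounds as a \emph{price of shortsightedness}, which one may have to accept because the future is often unknown. We show that nearly all of this price can be avoided, with the same route choice behavior and without any knowledge of future inflow. It suffices to change the edge costs that the particles are shown.

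\subsection{Motivating Example and the Price of Shortsightedness}\label{sec:example}

In the network of Figure~\ref{fig:ex}, let flow enter at $s$ at rate $U\ge2$ during $[0,1)$. No queue exists before time $1$, so in an IDE every particle heads for $v$. All of them must then pass the edge $vt$, and the last one arrives at time $U+2$. Using the edge $st$ would have cleared the network by time $4$.

\begin{figure}[ht]\centering
\begin{tikzpicture}[>=stealth,thick]
\node[circle,draw] (s) at (0,0) {$s$};
\node[circle,draw] (v) at (3,0.9) {$v$};
\node[circle,draw] (t) at (6,0) {$t$};
\draw[->] (s)--node[above,sloped]{$(1,U)$}(v);
\draw[->] (v)--node[above,sloped]{$(1,1)$}(t);
\draw[->] (s)--node[below]{$(3,U)$}(t);
\end{tikzpicture}
\caption{A network with edge labels $(\tau_e,\nu_e)$.}\label{fig:ex}
\end{figure}

No foresight was needed to prevent this, since the flow causing the jam was already on the road. Suppose that by time $\theta$ a volume $F$ has entered $sv$, always at rate at least $1$. Then $vt$ is bound to be busy until time $1+F$. One more particle on $sv$ increases the total remaining travel time by $F+2-\theta$, whereas one more particle on $st$ increases it by $3$. Particles who compare these two numbers use $sv$ until $F=1+\theta$. Afterwards they enter $sv$ at rate $1$ only, and the network is empty at time $4$.

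In general such a calculation is invalidated by later inflow, possibly at other nodes, and a particle can neither wait at a node for more information nor leave a queue it has joined. Some loss is therefore due to shortsightedness itself. We call a routing rule \emph{online} if its decisions do not depend on future inflow. We define the price of shortsightedness as the smallest worst-case ratio to the full-information optimum that an online rule can guarantee.

\medskip\noindent
\textbf{Question.} How large is the price of shortsightedness in single-sink networks? Can it be attained by particles who follow currently cheapest paths?

\subsection{Our Results and Proof Techniques}

We define \emph{instantaneous marginal costs} $\hat c_e(\theta)\ge0$. They measure the effect of one more particle on the optimal remaining travel time of the flow now in the network, as if no further flow were to enter. The difference between $\hat c_e$ and the instantaneous travel time can be viewed as a toll or rebate. The definition has no parameters and does not depend on the objective. We call an IDE for these costs a \emph{marginal IDE}.

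\begin{framed}\noindent
Thm.~\ref{thm:exist}/Thm.~\ref{thm:upper}: Every multi-source single-sink instance has a marginal IDE. Every marginal IDE satisfies the bounds in the third column of Table~\ref{tab:results}.
\end{framed}

\begin{table}[ht]\centering\small
\begin{tabular}{@{}llll@{}}\toprule
Objective & IDE & Marginal IDE & Any online rule\\\midrule
makespan & $\Omega(U\log\tau)$ \cite{GH} & $\le\ln U+3$ & $\ge\ln U-\ln\ln U-3$\\
total travel time & $\Omega(U\log\tau)$ \cite{GH} & $\le\sqrt{12U}+1$ & $\ge\sqrt U/4-1$\\
\quad against capacities $\frac{\nu}{1+\eps}$ & unbounded & $\le1+1/\eps$ & $\ge1+1/\eps$ \ ($\eps\le1$)\\
sum of arrival times & unbounded & $\le4$ & $\ge4$\\
\quad of their $p$-th powers & unbounded & $\le(p+1)^{p+1}$ & $\ge(p+1)^{p+1}$\\\bottomrule
\end{tabular}
\caption{Worst-case ratios to the full-information optimum. The entries ``unbounded'' follow from Figure~\ref{fig:ex}.}\label{tab:results}
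\end{table}

These bounds hold for arbitrary directed graphs and integrable inflow rates, and none of them depends on $\tau$. The third row is a dynamic, online counterpart of the bicriteria bound of Roughgarden and Tardos~\cite{RT}. The bounds for makespan and arrival times come from one inequality (Theorem~\ref{thm:curve}). If $Z(T)$ and $\tilde Z(T)$ are the volumes delivered by time $T$ in a marginal IDE and in an arbitrary feasible flow, then
\[
\tilde Z(\sigma)\le Z(T)+\sigma Z'(T)\qquad\text{for almost all $T$ and all $\sigma\le T$.}
\]

The proofs work with cuts over time. For every deadline, an optimal cut certifies how much of the present flow must miss that deadline. The least optimal cuts are nested, and the marginal costs can be read off from them. We compute how the value of a cut changes as time passes, and deduce that marginal IDE are exactly the flows that lose nothing for any deadline (Theorem~\ref{thm:char}). Consequently, the arrival times in a marginal IDE are distributed as if each particle had traveled for exactly the marginal cost shown to it on entry. To bound these costs, we add a small multiple of an optimal flow to the equilibrium and let the deadline approach slightly faster than real time. The extra speed pays for the capacity used by the added flow.

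\begin{framed}\noindent
Thm.~\ref{thm:lower}: Every online rule is subject to the lower bounds in the last column of Table~\ref{tab:results}.
\end{framed}

The lower bound instances are acyclic and all their paths have at most two edges. Thus long paths, cycles and unequal transit times add essentially nothing to the price of shortsightedness. We also show that the costs must take more than queue lengths into account: otherwise the makespan ratio is $\Omega(\sqrt U)$ (Proposition~\ref{prop:queue}).

\subsection{Further Related Work}

Existence and single-sink termination of IDE were proved by Graf, Harks and Sering~\cite{GHS}, who also showed that with several sinks an IDE may never terminate. Graf, Harks, Kollias and Markl~\cite{GHKM} generalized IDE to equilibria based on predicted queues. For dynamic equilibria with one source, constant efficiency bounds in general networks are available when capacities or the inflow rate may be reduced~\cite{BFA,CCO}. The monotonicity conjecture that would have removed this proviso has been refuted, see the account in~\cite{GRV}.

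Marginal cost pricing is classical in static routing~\cite{BMW}. For flows over time, Frascaria and Olver~\cite{FO} and Graf, Harks and Schwarz~\cite{GHSch} study tolls that implement an optimal flow when the demand is known in advance. Como and Maggistro~\cite{CM} show that feedback tolls stabilize a different flow model around a static optimum. Re-optimization on a rolling horizon has long been used in traffic assignment, see Peeta and Mahmassani~\cite{PM}. We are not aware of an earlier online rule for general single-sink Vickrey networks with a network-independent guarantee that is sublinear in $U$.

Our closest methodological predecessors are in online scheduling. Chen, Im and Petety~\cite{CIP}, extending a potential function of Chadha et al.~\cite{CGKM}, show that gradient descent on a supermodular residual optimum has a bounded flow time ratio under $(1+\eps)$-speed augmentation. We take from them the idea of evaluating the residual optimum on the union of the online and the optimal state. In their network applications a flow determines the processing rates of jobs, so there are no transit times and no work is committed to intermediate queues. Im and Moseley~\cite{IM} treat store-and-forward scheduling on trees.

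For online load balancing, a logarithmic ratio is optimal for the maximum load~\cite{ANR}, the ratio $4$ is optimal for the fractional sum of squared loads~\cite{BK}, and water-filling is minimax optimal for a wide class of objectives~\cite{BDK}. The constants $(p+1)^{p+1}$ occur in online routing with polynomial load costs~\cite{HHPV}. Our lower bounds adapt the nested instances of this literature and the backlog construction of Garg and Kumar~\cite{GK}. We also use cuts over time~\cite{Philpott}, lexicographically maximal flows~\cite{Minieka}, the lattice argument of Topkis~\cite{Topkis}, and an existence argument modeled on minimizing movements~\cite{AGS}.

\section{Model}

We use the setting of~\cite{GH}. A \emph{network} is a directed graph $G=(V,E)$ with positive integer capacities $\nu_e$ and transit times $\tau_e$, together with a sink $t$ that is reachable from all nodes. Flow disappears on reaching $t$, so we assume that $t$ has no outgoing edges. We write $\delta_v^+$ and $\delta_v^-$ for the edges leaving and entering $v$, $\nu(E')$ for the total capacity of an edge set $E'$, and $d_v$ for the $\tau$-length of a shortest $v$-$t$ path. An \emph{instance} consists of a network and integrable inflow rates $u_v\colon[0,\infty)\to[0,\infty)$, $v\ne t$, of bounded support. Let $U>0$ be their total volume and $\theta_0$ the least time after which they vanish almost everywhere.

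A flow $f$ assigns to each edge locally integrable inflow and outflow rates $f_e^+,f_e^-\ge0$, with integrals $F_e^\pm(\theta)=\int_0^\theta f_e^\pm$. The queue length and the rate at which flow leaves the queue are
\[
q_e(\theta)=F_e^+(\theta)-F_e^-(\theta+\tau_e),\qquad g_e(\theta)=f_e^-(\theta+\tau_e).
\]
The flow is \emph{feasible} if $f_e^-=0$ on $[0,\tau_e)$ and, for almost all $\theta$,
\begin{align}
\sum_{e\in\delta_v^+}f_e^+(\theta)&=u_v(\theta)+\sum_{e\in\delta_v^-}f_e^-(\theta)&&(v\ne t),\label{eq:cons}\\
g_e(\theta)&=\begin{cases}\nu_e&\text{if }q_e(\theta)>0,\\ \min\{f_e^+(\theta),\nu_e\}&\text{otherwise}\end{cases}&&(e\in E).\label{eq:queue}
\end{align}
It is standard (see~\cite{CCL}) that \eqref{eq:queue} is equivalent to
\begin{equation}\label{eq:min}
F_e^-(\theta+\tau_e)=\min_{0\le\zeta\le\theta}\bigl(F_e^+(\zeta)+\nu_e(\theta-\zeta)\bigr)\qquad\text{for all }\theta\ge0.
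\end{equation}
Hence the edge inflows on $[0,\theta]$, which we call the flow \emph{up to time $\theta$}, determine $f_e^-$ on $[0,\theta+\tau_e]$. An edge is \emph{saturated} at time $\theta$ if $g_e(\theta)=\nu_e$.

\paragraph{Objectives of Flows over Time.}
Let $Z(\theta)=\sum_{e\in\delta_t^-}F_e^-(\theta)$ be the volume delivered by time $\theta$. The volume in the network is
\[
\FD(\theta)=\sum_e\bigl(F_e^+(\theta)-F_e^-(\theta)\bigr)=\sum_v\int_0^\theta u_v-Z(\theta).
\]
The \emph{makespan}, the \emph{total travel time} and, for $p>0$, the \emph{$p$-th moment of the arrival times} are
\[
\Theta(f)=\inf\{\theta\ge\theta_0:\FD(\theta)=0\},\quad
\Xi(f)=\int_0^\infty\!\FD(\theta)\,d\theta,\quad
D_p(f)=\int_0^\infty\! p\theta^{p-1}(U-Z(\theta))\,d\theta .
\]
If the makespan is finite, then $D_p(f)=\int_0^\infty\theta^pZ'(\theta)\,d\theta$. In particular $D_1$ is the sum of arrival times, called total delay in~\cite{BFA,GH}. Flow entering at $v$ stays in the network for at least $d_v\ge1$ time units. Therefore
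\begin{equation}\label{eq:trivial}
\Theta(f)\ge d_v\ \text{ whenever }\int u_v>0,\qquad\quad\Xi(f)\ge\sum_vd_v\int u_v\ge U.
\end{equation}

\paragraph{IDE Flows, Online Rules and their PoA.}

\begin{defn}
Let $\gamma_e(\theta)\ge0$ be edge costs, which may depend on the flow, and let $\ell_v(\theta)$ be the least $\gamma(\theta)$-cost of a $v$-$t$ path. An edge $e=vw$ is \emph{active} at time $\theta$ if $\ell_v(\theta)=\gamma_e(\theta)+\ell_w(\theta)$. A feasible flow is an \emph{IDE for the costs $\gamma$} if, for almost all $\theta$, every edge with $f_e^+(\theta)>0$ is active.
\end{defn}

The IDE of~\cite{GHS,GH} use the costs $c_e(\theta)=\tau_e+q_e(\theta)/\nu_e$. The next definition covers both equilibrium concepts and centralized online algorithms.

\begin{defn}
An \emph{online rule} assigns to every instance a nonempty set of feasible flows, its \emph{outcomes}, subject to the following condition. If two instances have the same network and the same inflow rates on $[0,\theta]$, then every outcome of one agrees up to time $\theta$ with some outcome of the other.

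The \emph{price of anarchy} (PoA) of a rule for an objective is the supremum, over instances and outcomes, of the ratio between the value of the outcome and the infimum over all feasible flows. For makespan and total travel time we take the supremum over instances of volume $U$. The \emph{price of shortsightedness} is the infimum of the PoA over all online rules.
\end{defn}

\section{Marginal IDE Flows}\label{sec:marginal}

In this section we define the marginal costs, characterize their equilibria and prove that equilibria exist.

\paragraph{States and Cuts.}
Let $P=V\sqcup E$ be the set of \emph{places}, where an edge stands for its queue. For $e=vw$ put $d_e=\tau_e+d_w$. A \emph{state} is a finite measure $x$ on $P\times[0,\infty)$ that has a bounded density on $\{t\}\times[0,\infty)$. Mass at $(\omega,r)$ represents flow that becomes available at place $\omega$ in $r$ time units. We write $|x|$ for the total mass.

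The state $x_\theta$ of a feasible flow at time $\theta$ receives two contributions from each edge $e=vw$. The queue gives an atom $q_e(\theta)$ at $(e,0)$, and the moving flow gives the density $r\mapsto f_e^-(\theta+r)$ on $\{w\}\times[0,\tau_e)$. Thus $x_\theta$ records the present positions of all particles, and $|x_\theta|=\FD(\theta)$.

For $R\ge0$, an \emph{$R$-cut} is a vector $a\in[0,R]^P$ with $a_t=R$ and $a_e\le a_v$ for all $e\in\delta_v^+$. Think of flow that is at $\omega$ in $a_\omega$ or more time units as late for the deadline $R$. The late volume, and the capacity through which late flow can catch up, are
\[
x(a)=\sum_{\omega\in P}x\bigl(\{\omega\}\times[a_\omega,\infty)\bigr),\qquad
\capa(a)=\sum_{e=vw}\nu_e\,(a_w-\tau_e-a_e)^+ .
\]
We define
\[
\val(x,a)=x(a)-\capa(a),\qquad L(x,R)=\max_{a\text{ an $R$-cut}}\val(x,a),\qquad W(x)=\int_0^\infty L(x,R)\,dR .
\]
The maximum is attained because $\val(x,\cdot)$ is upper semicontinuous. We will see in Remark~\ref{rem:meaning} that, if no more flow enters, $L(x_\theta,R)$ is the least volume that can remain at time $\theta+R$, and $W(x_\theta)$ is the optimal remaining travel time.

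Put $\|x-x'\|=\sup_a|x(a)-x'(a)|$, where $a$ ranges over all cuts. For the state of a flow we have
\begin{equation}\label{eq:state}
x_\theta(a)=\sum_{e:\,a_e=0}q_e(\theta)+\sum_{e=vw}\Bigl(F_e^-(\theta+\tau_e)-F_e^-(\theta+\min\{a_w,\tau_e\})\Bigr),
\end{equation}
and hence
\begin{equation}\label{eq:ac}
\|x_{\theta'}-x_\theta\|\le\int_\theta^{\theta'}\sum_e\bigl(f_e^+(\zeta)+3\nu_e\bigr)\,d\zeta\qquad(\theta\le\theta').
\end{equation}

\begin{lemma}\label{lem:cuts}
Let $x,x',x_1,x_2,\dots$ be states.
\begin{enumerate}[label=(\alph*)]
\item We have $L(x,0)=|x|$ and $|L(x,R)-L(x',R)|\le\|x-x'\|$. The function $L(x,\cdot)$ is nonnegative, non-increasing, and Lipschitz with constant $K+\nu(E)$, where $K$ bounds the density of $x$ at $t$.
\item There is a componentwise least optimal $R$-cut $a^R(x)$. If $x'\ge x$ and $R'\le R$, then $a^{R'}(x')\le a^R(x)$.
\item If $\|x_n-x\|\to0$ and $R_n\to R$, then $a^R(x)\le\liminf_n a^{R_n}(x_n)$ componentwise.
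\item If $a^R_\omega(x)\le R'$ for a place $\omega$, then $L(x,R')\ge R-R'-d_\omega$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $a$ be an $R$-cut and $a'$ an $R'$-cut with $R'\le R$. Their componentwise minimum $a\wedge a'$ is an $R'$-cut and their maximum $a\vee a'$ is an $R$-cut. The function $x(\cdot)$ is a sum of functions of single coordinates, and $\capa$ is a sum of convex functions of differences of coordinates. So $\capa$ is submodular and
\begin{equation}\label{eq:super}
\val(x,a\wedge a')+\val(x,a\vee a')\ge\val(x,a)+\val(x,a').
\end{equation}
The constant vector $R'$ is an $R'$-cut of capacity zero. Submodularity of $\capa$ and $x(a\wedge R')\ge x(a)$ therefore give
\begin{equation}\label{eq:trunc}
\val(x,a\wedge R')\ge\val(x,a)+\capa(a\vee R').
\end{equation}

(a) The first two statements are immediate. Constant cuts show $L\ge0$, and \eqref{eq:trunc} shows monotonicity. Raising $a_t$ by $h$ turns an $R$-cut into an $(R+h)$-cut and lowers its value by at most $(K+\nu(E))h$.

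(b) The optimal $R$-cuts form a compact set, which is closed under $\wedge$ by \eqref{eq:super}. Hence it has a least element. For $a=a^R(x)$ and $a'=a^{R'}(x')$ we get
\[
\val(x',a\wedge a')-\val(x',a')\ge\val(x,a\wedge a')-\val(x,a')\ge\val(x,a)-\val(x,a\vee a')\ge0 .
\]
So $a\wedge a'$ is an optimal $R'$-cut for $x'$, and thus $a'\le a$.

(c) By (a) we have $\val(x,a^{R_n}(x_n))\to L(x,R)$. By upper semicontinuity, every accumulation point of these cuts is an optimal $R$-cut for $x$.

(d) We may assume $R'\le R$. Let $a=a^R(x)$ and $b=a\vee R'$. Then $L(x,R')\ge\capa(b)$ by \eqref{eq:trunc}. Consider the edges on a shortest route from $\omega$ to $t$, starting with $\omega$ itself if it is an edge. Each such edge $e=vw$ contributes at least $b_w-\tau_e-b_e\ge b_w-\tau_e-b_v$ to $\capa(b)$. The sum telescopes to at least $b_t-b_\omega-d_\omega=R-R'-d_\omega$.
\end{proof}

\paragraph{Instantaneous Marginal Costs.}
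By Lemma~\ref{lem:cuts}, for each place $\omega$ and each $r\ge0$ there is a number $\pi_\omega(x,r)\in[0,r+d_\omega+|x|]$ such that
\begin{equation}\label{eq:pi}
a^R_\omega(x)\le r\iff R\le\pi_\omega(x,r).
\end{equation}
For $\omega\ne t$ and $x=x_\theta$, this number is the right derivative of $W$ with respect to additional mass at $(\omega,r)$. Indeed, a sufficiently small additional mass raises $L(x,R)$ by its full amount if some optimal $R$-cut counts it as late, and does not change $L(x,R)$ otherwise.

For a feasible flow, a place $\omega$ and an edge $e=vw$ we write
\[
\pi_\omega(\theta)=\pi_\omega(x_\theta,0),\qquad\pi^\circ_e(\theta)=\sup_{r<\tau_e}\pi_w(x_\theta,r).
\]
So $\pi_e$ is the marginal cost of a particle in the queue of $e$, and $\pi_e^\circ$ is that of a particle which has just passed the queue. These functions are measurable, since $\theta\mapsto\pi_\omega(x_\theta,r)$ is upper semicontinuous by Lemma~\ref{lem:cuts}(c). From \eqref{eq:pi} we obtain
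\begin{equation}\label{eq:circ}
R<\pi_e^\circ(\theta)\ \Longrightarrow\ a^R_w(x_\theta)<\tau_e\ \Longrightarrow\ R\le\pi_e^\circ(\theta).
\end{equation}

\begin{defn}\label{def:marginal}
Let $m_e(\theta)=\pi_e(\theta)$ if $e$ is saturated at time $\theta$, and $m_e(\theta)=\pi_e^\circ(\theta)$ otherwise. Let $m_t(\theta)=0$ and $m_v(\theta)=\min_{e\in\delta_v^+}m_e(\theta)$ for $v\neq t$. The \emph{instantaneous marginal cost} of $e=vw$ is
\[
\hat c_e(\theta)=m_e(\theta)-m_w(\theta).
\]
A \emph{marginal IDE} is an IDE for the costs $\hat c$.
\end{defn}

The case distinction says that a particle is not charged for passing a bottleneck with spare capacity. The costs depend only on the present state and on which edges are presently saturated.

\begin{lemma}\label{lem:active}
At every time, $\pi_w\le\pi_e^\circ\le m_e\le\pi_e$ for all $e=vw$, and $m_v\le\pi_v=\min_{e\in\delta_v^+}\pi_e$ for all $v\ne t$. The costs $\hat c_e$ are nonnegative, and $e=vw$ is active if and only if $m_e=m_v$.
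\end{lemma}

\begin{proof}
Let $a=a^R(x_\theta)$. If $a_w\le\tau_e$, then lowering $a_e$ to zero does not decrease the value, so $a_e=0$ by minimality. This gives $\pi_e^\circ\le\pi_e$ and hence the first chain. Likewise, if $a_e=0$ for all $e\in\delta_v^+$, then $a_v=0$. The converse holds for every cut, so $\pi_v=\min_{e\in\delta_v^+}\pi_e\ge m_v$. In particular $m_w\le\pi_w\le m_e$, that is, $\hat c_e\ge0$.

Call $e=vw$ \emph{tight} if $m_e=m_v$. By telescoping, every $v$-$t$ path costs at least $m_v$, with equality if all its edges are tight. It remains to show that a tight path exists, for then $\ell_v=m_v$ for all $v$.

Suppose that the set $S_0$ of nodes reachable from $v$ by tight edges does not contain $t$. Let $M=\min_{w\in S_0}m_w$ and $S=\{w\in S_0:\pi_w=M\}$. If $e=v'w$ is tight, $v'\in S_0$ and $m_{v'}=M$, then $M=m_e\ge\pi_w\ge m_w\ge M$, so $w\in S$. Hence $S\neq\emptyset$. Moreover, an edge $e$ with tail in $S$ and $\pi_e=M$ is tight, so its head lies in $S$.

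Choose $R>M$ such that $R\le\pi_e$ for all edges with $\pi_e>M$. In $a^R(x_\theta)$, set to zero the coordinates of all nodes in $S$ and of all edges with tail in $S$. An edge whose coordinate changes has $\pi_e=M$, so its head is in $S$. The result is therefore an $R$-cut of no smaller value. By minimality $a^R(x_\theta)$ already vanishes on $S$. This means $\pi_w\ge R>M$ for $w\in S$, a contradiction.
\end{proof}

\paragraph{Lossless Flows.}
We next compute how the value of a cut changes over time. Call $\theta>0$ \emph{regular} if \eqref{eq:cons} and \eqref{eq:queue} hold at $\theta$, and all functions $F_e^+$, $F_e^-$, $F_e^-(\cdot+\tau_e)$ have derivatives $f_e^+(\theta)$, $f_e^-(\theta)$, $g_e(\theta)$ there. Almost every time is regular.

Let $a$ be an $R$-cut with $R>0$. Let $S\subseteq\{\omega:a_\omega=0\}$ be such that $v\in S$ implies $\delta_v^+\subseteq S$, and let $\chi$ be its indicator function. Put $a(h)_\omega=0$ for $\omega\in S$ and $a(h)_\omega=a_\omega-h$ otherwise. We use this in two situations, and in each we define an indicator $\psi_e$ for $e=vw$:
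\begin{itemize}
\item \emph{Forward motion:} $h\ge0$ and $S=\{\omega:a_\omega=0\}$. Here $\psi_e=\one[a_w\le\tau_e]$.
\item \emph{Backward motion:} $h\le0$, and $q_e(\theta)=0$ for every edge $e\notin S$ with $a_e=0$. Here $\psi_e=\one[a_w<\tau_e]$.
\end{itemize}
In both cases $a(h)$ is an $(R-h)$-cut for small $|h|$.

\begin{lemma}\label{lem:move}
Let $\theta$ be regular. For either motion, the one-sided derivatives at $h=0$ are
\begin{align}
\frac{d}{dh}x_{\theta+h}(a(h))&=\sum_{v\in S\cap V}u_v+\sum_{e=vw}\Bigl[(\chi_e-\chi_v)f_e^++(1-\chi_e)\psi_eg_e-\chi_e(1-\psi_e)g_e\Bigr],\label{eq:dx}\\
\frac{d}{dh}\capa(a(h))&=-\sum_e\chi_e(1-\psi_e)\nu_e,\label{eq:dcap}
\end{align}
with all rates evaluated at $\theta$. Hence $\val(x_{\theta+h},a(h))$ has derivative $\sum_{v\in S\cap V}u_v+\loss$, where
\begin{equation}\label{eq:loss}
\loss=\sum_{e=vw}\Bigl[(\chi_e-\chi_v)f_e^++(1-\chi_e)\psi_eg_e+\chi_e(1-\psi_e)(\nu_e-g_e)\Bigr]
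\end{equation}
is a sum of nonnegative terms.
\end{lemma}

\begin{proof}
For small $h$ of the permitted sign, including $h=0$, the first sum in \eqref{eq:state} equals $\sum_{e\in S}q_e(\theta+h)$. Its derivative is $\sum_e\chi_e(f_e^+-g_e)$. Now consider the term of $e=vw$ in the second sum. If $w\in S$, then $\psi_e=1$ and the term is $F_e^-(\theta+h+\tau_e)-F_e^-(\theta+h)$. If $w\notin S$, it is $F_e^-(\theta+h+\tau_e)-F_e^-(\theta+\min\{a_w,h+\tau_e\})$. In both cases its derivative is $\psi_eg_e-\chi_wf_e^-$. Since $t\notin S$, flow conservation gives
\[
\sum_{e=vw}\chi_wf_e^-=\sum_{e=vw}\chi_vf_e^+-\sum_{v\in S\cap V}u_v .
\]
Together with $\psi_e-\chi_e=(1-\chi_e)\psi_e-\chi_e(1-\psi_e)$ this yields \eqref{eq:dx}.

The capacity term of $e=vw$ is zero if $w\in S$, and constant if $e,w\notin S$. In the remaining case it is $\nu_e(a_w-h-\tau_e)^+$. This gives \eqref{eq:dcap}.
\end{proof}

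For a feasible flow and an absolute deadline $T\ge\theta$, let
\[
\Lambda_T(\theta)=L(x_\theta,T-\theta),\qquad Q(\theta,R)=\sum_{v\ne t:\ \pi_v(\theta)\ge R}u_v(\theta).
\]
By \eqref{eq:ac} and Lemma~\ref{lem:cuts}(a), $\Lambda_T$ is absolutely continuous on $[0,T]$. Move the cut $a=a^{T-\theta}(x_\theta)$ forward. We have $\Lambda_T(\theta+h)\ge\val(x_{\theta+h},a(h))$ with equality at $h=0$, so
\begin{equation}\label{eq:growth}
\Lambda_T'(\theta)\ge Q(\theta,T-\theta)+\loss\qquad\text{for almost all }\theta<T .
\end{equation}
In particular $\Lambda_T$ is non-decreasing. As $\Lambda_T(T)=\FD(T)$, every feasible flow satisfies
\begin{equation}\label{eq:weak}
L(x_\theta,R)\le\FD(\theta+R).
\end{equation}

\begin{defn}
A feasible flow is \emph{lossless} on an interval $I$ if
\begin{equation}\label{eq:lossless}
\Lambda_T(\theta_2)-\Lambda_T(\theta_1)\le\int_{\theta_1}^{\theta_2}Q(\theta,T-\theta)\,d\theta
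\end{equation}
for all $\theta_1\le\theta_2$ in $I$ and all $T\ge\theta_2$. By \eqref{eq:growth}, equality then holds.
\end{defn}

In a lossless flow, the volume that is bound to miss a deadline grows only through new inflow that is already late when it enters.

\begin{theorem}\label{thm:char}
A feasible flow is a marginal IDE if and only if it is lossless on $[0,\infty)$. In that case $m_\omega(\theta)=\pi_\omega(\theta)$ for all places $\omega$ and almost all $\theta$.
\end{theorem}

\begin{proof}
Let $f$ be a marginal IDE. For all but countably many $T$, the times $\theta$ with $\theta+m_e(\theta)=T$ for some $e$ form a null set. Fix such a $T$. Let $\theta<T$ be a regular time outside this null set at which the equilibrium condition holds and $\Lambda_T$ is differentiable. Put
\[
R=T-\theta,\qquad a=a^R(x_\theta),\qquad S=\{\omega\in P:m_\omega(\theta)\ge R\}.
\]
Since $m_\omega\le\pi_\omega$, the cut $a$ vanishes on $S$, and $v\in S$ implies $\delta_v^+\subseteq S$. An edge $e\notin S$ with $a_e=0$ has $m_e<R\le\pi_e$. It is thus unsaturated and has an empty queue. So backward motion is permitted, and all three terms in \eqref{eq:loss} vanish:
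\begin{itemize}
\item If $f_e^+>0$, then $m_e=m_v$ by Lemma~\ref{lem:active}, so $\chi_e=\chi_v$.
\item If $\psi_e=1$, then $R\le\pi_e^\circ\le m_e$ by \eqref{eq:circ}, so $\chi_e=1$.
\item If $g_e<\nu_e$ and $\chi_e=1$, then $R<m_e=\pi_e^\circ$, so $\psi_e=1$ by \eqref{eq:circ}.
\end{itemize}
For small $h\le0$ we have $\Lambda_T(\theta+h)\ge\val(x_{\theta+h},a(h))$, with equality at $h=0$. Taking left derivatives gives $\Lambda_T'(\theta)\le\sum_{v\in S\cap V}u_v\le Q(\theta,R)$. Integration yields \eqref{eq:lossless}. An exceptional $T$ can be approximated from above, because $L$ is continuous and $Q$ is non-increasing in the second argument.

Conversely, let $f$ be lossless. We first rule out the ties $a_w=\tau_e$, on which the two motions differ.

\begin{claim}
Let $w\in V$, $\theta_1<T$ and $a_w^{T-\theta_1}(x_{\theta_1})\le r$. Then $a_w^{T-\theta}(x_\theta)\le r-(\theta-\theta_1)$ whenever $\theta_1\le\theta<\min\{T,\theta_1+r\}$.
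\end{claim}

For $w=t$ this is clear. For $w\ne t$, call a $(T-\theta)$-cut $b$ \emph{admissible} at $\theta$ if $b_w\le r-(\theta-\theta_1)$. Let $\Gamma(\theta)$ be the maximum of $\val(x_\theta,b)$ over these cuts. If $b$ is admissible at $\theta$, then $(b-h)^+$ is admissible at $\theta+h$ and has no smaller value in any fixed state. If $b$ is admissible at $\theta+h$, then raising $b_t$ by $h$ makes it admissible at $\theta$. Hence
\[
|\Gamma(\theta+h)-\Gamma(\theta)|\le\|x_{\theta+h}-x_\theta\|+2\nu(E)h,
\]
and $\Gamma$ is absolutely continuous. If $b$ attains $\Gamma(\theta)$, then by \eqref{eq:super} so does $b\wedge a^{T-\theta}(x_\theta)$. This cut vanishes at all nodes with $\pi_v(\theta)\ge T-\theta$, and it stays admissible under forward motion. Lemma~\ref{lem:move} gives $\Gamma'(\theta)\ge Q(\theta,T-\theta)=\Lambda_T'(\theta)$ almost everywhere. Since $\Gamma(\theta_1)=\Lambda_T(\theta_1)$ and $\Gamma\le\Lambda_T$, the two functions coincide. So some optimal cut is admissible, and then so is the least one. This proves the claim.

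By the claim with $r=\tau_e$, for fixed $T$ and $e=vw$ only finitely many times $\theta<T$ satisfy $a_w^{T-\theta}(x_\theta)=\tau_e$. Also, the loss in \eqref{eq:growth} vanishes almost everywhere. For almost every $\theta$ we therefore have the following for all rational $T>\theta$: with $R=T-\theta$, the cut $a=a^R(x_\theta)$ has zero loss under forward motion, and $a_w\ne\tau_e$ for all $e=vw$. These values of $R$ are dense in $(0,\infty)$.

If $e$ is unsaturated and $R\le\pi_e$, the third term of \eqref{eq:loss} forces $a_w\le\tau_e$. Hence $a_w<\tau_e$, and $R\le\pi_e^\circ$ by \eqref{eq:circ}. By density $\pi_e^\circ=\pi_e$. So $m_\omega=\pi_\omega$ for all edges, and then for all nodes. If $f_e^+>0$ and $R\le\pi_e$, the first term of \eqref{eq:loss} forces $R\le\pi_v$. Hence $\pi_e=\pi_v$, and $e$ is active by Lemma~\ref{lem:active}.
\end{proof}

Let $\mu$ be the measure on pairs $(v,\theta)$ with density $u_v(\theta)$, so that $\mu$ describes the particles by their entry node and entry time. On these pairs consider the functions $\theta$, $\pi=\pi_v(\theta)$ and $\alpha=\theta+\pi$. We call $\alpha$ the \emph{quoted arrival time}. It need not be the arrival time of the individual particle, but it has the correct distribution.

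\begin{cor}\label{cor:quote}
Every marginal IDE $f$ satisfies
\[
L(x_\sigma,R)=\mu\{\theta\le\sigma,\ \alpha\ge\sigma+R\}\qquad\text{for all }\sigma,R\ge0 .
\]
In particular $Z(\sigma)=\mu\{\alpha<\sigma\}$ and $\Xi(f)=\int\pi\,d\mu$, and the makespan is finite.
\end{cor}

\begin{proof}
The formula is \eqref{eq:lossless}, with equality, for $\theta_1=0$, $\theta_2=\sigma$ and $T=\sigma+R$. For $R=0$ it reads $\FD(\sigma)=\mu\{\theta\le\sigma\le\alpha\}$, which gives the expressions for $Z$ and $\Xi$. Finally, $\alpha\le\theta_0+\max_vd_v+U$ holds $\mu$-almost everywhere.
\end{proof}

\paragraph{Existence.}
The costs $\hat c$ are discontinuous functions of the flow. We therefore construct a lossless flow directly, by optimizing with a short look-ahead and letting the look-ahead tend to zero. The single step is an approximate form of the existence of earliest arrival flows. Its proof by time expansion is in Appendix~\ref{app:proofs}.

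\begin{lemma}\label{lem:eat}
Let a feasible flow be given up to time $\theta$, and let all inflow rates vanish after $\theta+\delta$. Let $\bar x$ arise from $x_\theta$ by adding the densities $r\mapsto u_v(\theta+r)$ on $\{v\}\times[0,\delta]$. For every $\eta>0$ the flow has a feasible continuation with $\FD(\theta+R)\le L(\bar x,R)+\eta$ for all $R\ge\delta$.
\end{lemma}

\begin{theorem}\label{thm:exist}
Every feasible flow up to a time $\sigma\ge0$ has a continuation that is lossless on $[\sigma,\infty)$. In particular, marginal IDE exist, and they form an online rule.
\end{theorem}

\begin{proof}
For $n\ge1$ let $\delta=1/n$ and $\zeta_i=\sigma+i\delta$. We build a continuation $f^n$ step by step. Once it is defined up to $\zeta_i$, apply Lemma~\ref{lem:eat} with $\eta=\delta^2$ to the instance whose inflow is cut off after $\zeta_{i+1}$, and keep the resulting flow up to $\zeta_{i+1}$. Let $\bar x$ be the state used in this step, let $T\ge\zeta_{i+1}$, and let $\bar a=a^{T-\zeta_i}(\bar x)$. Applying \eqref{eq:weak} in the cut-off instance, we obtain
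\begin{equation}\label{eq:step}
\Lambda^n_T(\zeta_{i+1})\le\val(\bar x,\bar a)+\delta^2\le\Lambda^n_T(\zeta_i)+\int_{\zeta_i}^{\zeta_{i+1}}\sum_{v\ne t:\ \bar a_v\le\delta}u_v(\theta)\,d\theta+\delta^2 .
\end{equation}
Denote the integrand by $Q^n_T(\theta)$.

The inflow rate of $f^n$ into $e=vw$ is at most $u_v+\nu(E)$. By the Arzel\`a--Ascoli theorem, along a subsequence all cumulative edge inflows converge locally uniformly to absolutely continuous functions. Equation \eqref{eq:min} and the integrated form of \eqref{eq:cons} pass to the limit, so the limit is a feasible continuation $f$. By \eqref{eq:state}, the states of $f^n$ converge locally uniformly to the states $x_\theta$ of $f$. Hence $\Lambda^n_T\to\Lambda_T$ uniformly on $[0,T]$.

Fix $\theta\in(\sigma,T)$. The states $\bar x$ of the steps containing $\theta$ converge to $x_\theta$. If $a^{T-\theta}_v(x_\theta)>0$, then Lemma~\ref{lem:cuts}(c) shows that $\bar a_v>\delta$ for large $n$. Thus $\limsup_nQ^n_T(\theta)\le Q(\theta,T-\theta)$. Now sum \eqref{eq:step} over the steps contained in $[\theta_1,\theta_2]\subseteq[\sigma,T]$. The error terms add up to at most $T\delta$. Since $Q^n_T\le\sum_vu_v$, Fatou's lemma gives \eqref{eq:lossless}.

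With $\sigma=0$, Theorem~\ref{thm:char} yields a marginal IDE. Being lossless on $[0,\sigma]$ depends only on the flow and the inflow rates up to time $\sigma$. So if the inflow rates are changed after $\sigma$, any marginal IDE can be continued from time $\sigma$ to a marginal IDE of the new instance.
\end{proof}

\begin{remark}\label{rem:meaning}
If no flow enters after $\sigma$, a lossless continuation satisfies $\FD(\sigma+R)=L(x_\sigma,R)$ for all $R$. By \eqref{eq:weak} no continuation does better for any $R$. This confirms the interpretation of $L$ and $W$ given above.
\end{remark}

\section{Upper Bounds}\label{sec:upper}

Throughout this section $f$ is a marginal IDE, and $x_\theta$, $\pi$, $\alpha$, $Z$ and $\FD$ refer to $f$. We compare it with a flow $\tilde f$ for the same inflow rates that is feasible for the capacities $\nu_e/\beta$, where $\beta\ge1$. We write $y_\theta$ for the states of $\tilde f$ and mark its other quantities with a tilde. The functions $L$ and $W$ always use the original capacities.

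\begin{lemma}\label{lem:compare}
Let $k>0$ and $\kappa=1+k/\beta$. For all $\sigma,R\ge0$,
\[
(1+k)\,\mu\{\theta\le\sigma,\ \pi\ge R+\kappa(\sigma-\theta)\}\ \le\ L(x_\sigma+ky_\sigma,R)\ \le\ L(x_\sigma,R)+k\tFD(\sigma).
\]
\end{lemma}

\begin{proof}
The second inequality follows from Lemma~\ref{lem:cuts}(a). For the first, put
\[
z_\theta=x_\theta+ky_\theta,\qquad R_\theta=R+\kappa(\sigma-\theta),\qquad\Psi(\theta)=L(z_\theta,R_\theta).
\]
The function $\Psi$ is absolutely continuous on $[0,\sigma]$, and $\Psi(0)=0$. Let $\theta<\sigma$ be regular for both flows and a point of differentiability of $\Psi$. We move the cut $a=a^{R_\theta}(z_\theta)$ forward at speed $\kappa$. For small $h\ge0$ the vector $a(\kappa h)$ is an $R_{\theta+h}$-cut with $a(\kappa h)\le a(h)$. Hence
\[
\Psi(\theta+h)\ge z_{\theta+h}(a(h))-\capa(a(\kappa h)),
\]
with equality at $h=0$. Formula \eqref{eq:dx} does not involve capacities, so it applies to both flows. Dropping its first two edge terms, which are nonnegative, and using \eqref{eq:dcap}, we get
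\[
\Psi'(\theta)\ge(1+k)\sum_{v:\,a_v=0}u_v+\sum_e\chi_e(1-\psi_e)\bigl(\kappa\nu_e-g_e-k\tilde g_e\bigr).
\]
The last sum is nonnegative, because $g_e\le\nu_e$ and $\tilde g_e\le\nu_e/\beta$. Since $z_\theta\ge x_\theta$, Lemma~\ref{lem:cuts}(b) gives $a\le a^{R_\theta}(x_\theta)$. So $a_v=0$ whenever $\pi_v(\theta)\ge R_\theta$, and therefore $\Psi'(\theta)\ge(1+k)Q(\theta,R_\theta)$. Integrating over $[0,\sigma]$ completes the proof.
\end{proof}

Letting $k$ tend to zero shows that a marginal IDE which lags behind some other flow must be delivering at a high rate.

\begin{theorem}\label{thm:curve}
Let $f$ be a marginal IDE and $\tilde f$ any feasible flow in the same instance. If $Z$ is differentiable at $T$, then
\[
\tilde Z(\sigma)\le Z(T)+\sigma Z'(T)\qquad\text{for all }\sigma\in[0,T].
\]
\end{theorem}

\begin{proof}
Let $M(T')=\mu\{\theta\le\sigma,\ \alpha\ge T'\}$. Apply Lemma~\ref{lem:compare} with $\beta=1$ and $R=T-\sigma$. A particle with $\alpha\ge T+k\sigma$ has $\pi\ge R+(1+k)(\sigma-\theta)$, and $L(x_\sigma,R)=M(T)$ by Corollary~\ref{cor:quote}. Hence $(1+k)M(T+k\sigma)\le M(T)+k\tFD(\sigma)$. Since $Z$ is the distribution function of $\alpha$, it follows that
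\[
k\bigl(M(T+k\sigma)-\tFD(\sigma)\bigr)\le M(T)-M(T+k\sigma)\le Z(T+k\sigma)-Z(T).
\]
We have $M(T+k\sigma)\ge\mu\{\theta\le\sigma\}-Z(T+k\sigma)$ and $\tFD(\sigma)=\mu\{\theta\le\sigma\}-\tilde Z(\sigma)$. So the left-hand side is at least $k(\tilde Z(\sigma)-Z(T+k\sigma))$. Divide by $k$ and let $k\downarrow0$.
\end{proof}

\begin{theorem}\label{thm:upper}
Let $f$ be a marginal IDE and $\tilde f$ any feasible flow in the same instance.
\begin{enumerate}[label=(\roman*)]
\item If $U\ge1$, then $\Theta(f)\le\bigl(3+\ln\min\{U,\nu(\delta_t^-)\}\bigr)\,\Theta(\tilde f)$.
\item $\Xi(f)\le\bigl(1+\sqrt{12U}\bigr)\,\Xi(\tilde f)$.
\item $D_p(f)\le(p+1)^{p+1}D_p(\tilde f)$ for all $p>0$.
\item If instead $\tilde f$ is feasible for the capacities $\nu_e/(1+\eps)$, where $\eps>0$, then $\Xi(f)\le(1+1/\eps)\,\Xi(\tilde f)$.
\end{enumerate}
\end{theorem}

\begin{proof}
All objectives of $f$ are finite by Corollary~\ref{cor:quote}. We may assume that the relevant objective of $\tilde f$ is finite too.

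(i) Let $\sigma=\Theta(\tilde f)$, so that $\tilde Z(\sigma)=U$. Theorem~\ref{thm:curve} gives $(U-Z)'\le-(U-Z)/\sigma$ almost everywhere on $[\sigma,\infty)$. Hence $U-Z(T)\le U\exp(1-T/\sigma)$ for $T\ge\sigma$. Put $\rho=\max\{1,U/\sigma\}$ and $T=\sigma(1+\ln\rho)$. Then $U-Z(T)\le\sigma$. For $\theta\le\theta_0\le T$, Lemma~\ref{lem:cuts}(d) with $R=\pi_v(\theta)$ and Corollary~\ref{cor:quote} give
\[
\pi_v(\theta)-(T-\theta)-d_v\le L(x_\theta,T-\theta)\le\mu\{\alpha\ge T\}=U-Z(T)\le\sigma .
\]
By \eqref{eq:trivial}, $\alpha\le T+2\sigma$ holds $\mu$-almost everywhere. Thus $\Theta(f)\le(3+\ln\rho)\sigma$. Finally $\rho\le\min\{U,\nu(\delta_t^-)\}$, because $\sigma\ge1$ and $U\le\sigma\nu(\delta_t^-)$.

(ii) We first show that $W(x_\sigma)\le6\,\Xi(\tilde f)$ for all $\sigma$. Use Lemma~\ref{lem:compare} with $\beta=k=1$ and $\kappa=2$. Integrating its first inequality over $R\ge0$ gives
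\[
2\int_{\{\theta\le\sigma\}}\bigl(\pi-2(\sigma-\theta)\bigr)^+d\mu\le W(x_\sigma+y_\sigma).
\]
Taking $R=0$ in the lemma, integrating over all end times in $[0,\sigma]$ and multiplying by $2$ gives
\[
2\int_{\{\theta\le\sigma\}}\min\{\pi,2(\sigma-\theta)\}\,d\mu\le2\int_0^\sigma\FD+2\int_0^\sigma\tFD .
\]
The left-hand sides add up to $2\int_{\{\theta\le\sigma\}}\pi\,d\mu$, which equals $2W(x_\sigma)+2\int_0^\sigma\FD$ by Corollary~\ref{cor:quote}. In particular $W(x_\sigma)$ is finite, and
\begin{equation}\label{eq:W}
2W(x_\sigma)\le W(x_\sigma+y_\sigma)+2\int_0^\sigma\tFD .
\end{equation}
If $a$ is an $R$-cut and $0<\lambda<1$, then $\lambda a\le a$ is a $\lambda R$-cut with $\capa(\lambda a)\le\lambda\capa(a)$. Therefore $L(x+y,R)\le L(x,2R/3)+L(y,R/3)$ for all states $x,y$, and so $W(x+y)\le\frac32W(x)+3W(y)$. By \eqref{eq:weak} we have $W(y_\sigma)\le\int_\sigma^\infty\tFD$. Inserting both bounds into \eqref{eq:W} proves $W(x_\sigma)\le6\,\Xi(\tilde f)$.

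Integrating Lemma~\ref{lem:cuts}(d) over $R'$ gives $W(x_\theta)\ge\frac12\bigl((\pi_v(\theta)-d_v)^+\bigr)^2$. Hence $\pi_v(\theta)\le d_v+(12\,\Xi(\tilde f))^{1/2}$. With \eqref{eq:trivial} we conclude
\[
\Xi(f)=\int\pi\,d\mu\le\Xi(\tilde f)+U\bigl(12\,\Xi(\tilde f)\bigr)^{1/2}\le\bigl(1+\sqrt{12U}\bigr)\,\Xi(\tilde f).
\]

(iii) Theorem~\ref{thm:curve} with $\sigma=T/(p+1)$ gives, for almost all $T$,
\[
U-Z(T)\le U-\tilde Z\Bigl(\frac T{p+1}\Bigr)+\frac{T\,Z'(T)}{p+1}.
\]
Multiply by $pT^{p-1}$ and integrate. The result is $D_p(f)\le(p+1)^pD_p(\tilde f)+\frac p{p+1}D_p(f)$, which rearranges to the claim.

(iv) Use Lemma~\ref{lem:compare} with $\beta=1+\eps$ and $R=0$, and integrate over $\sigma\ge0$. By Corollary~\ref{cor:quote},
\[
\frac{1+k}{\kappa}\,\Xi(f)\le\Xi(f)+k\,\Xi(\tilde f).
\]
Since $1+k-\kappa=k\eps/(1+\eps)$, this means $\Xi(f)\le\kappa(1+1/\eps)\,\Xi(\tilde f)$. Letting $k\downarrow0$ gives $\kappa\to1$.
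\end{proof}

\section{Lower Bounds}\label{sec:lower}

We now show that no online rule improves on Theorem~\ref{thm:upper} by more than the gaps in Table~\ref{tab:results}. All four bounds use one family of instances, built from nested sets as in~\cite{ANR}.

Fix volumes $o_1,\dots,o_n>0$. The network has nodes $w_1,\dots,w_n$, each joined to $t$ by an edge of capacity $1$. For every nonempty $S\subseteq\{1,\dots,n\}$ it has a node $v_S$ with edges to all $w_i$, $i\in S$, of capacity $\lceil2n\max_jo_j\rceil$. All transit times are $1$.

For a permutation $\varphi$ of $\{1,\dots,n\}$ let $S_j=\{\varphi(1),\dots,\varphi(j)\}$. In the instance $\mathcal N_\varphi$, \emph{batch} $j$ has volume $o_j$ and enters at $v_{S_j}$ at a constant rate during $[\frac{n-j}n,\frac{n-j+1}n)$. So the batches enter in the order $n,n-1,\dots,1$, with fewer and fewer options. We allow additional inflow at the nodes $w_i$ after time $2$, which may depend on $\varphi$.

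The edges leaving the nodes $v_S$ never have queues, even if their capacities are halved. Hence all batches reach the nodes $w_i$ during $[1,2]$. The \emph{reference flow} sends batch $j$ entirely to $w_{\varphi(j)}$.

\begin{lemma}\label{lem:nested}
For every online rule there are outcomes $f^\varphi$ of the instances $\mathcal N_\varphi$ with the following property. If $\varphi$ is uniformly random, the batch volume $X_i$ that $f^\varphi$ sends to $w_{\varphi(i)}$ satisfies
\[
\mathbb E[X_i]=h_i:=\sum_{j=i}^n\frac{o_j}j .
\]
\end{lemma}

\begin{proof}
We choose the outcomes such that $f^\varphi$ and $f^{\varphi'}$ agree until batch $j$ has entered whenever the two permutations have the same sets $S_n,\dots,S_j$. To do so, treat the permutations one at a time. For each, take an earlier permutation sharing the longest initial sequence of sets, and apply the definition of an online rule. Now condition on $S_n,\dots,S_j$. This fixes how batch $j$ is split, while $\varphi(i)$ is uniform on $S_j$ for $i\le j$ and lies outside $S_j$ for $i>j$. So the expected contribution of batch $j$ to $X_i$ is $o_j/j$ if $i\le j$, and zero otherwise.
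\end{proof}

\begin{theorem}\label{thm:lower}
Every online rule has the following properties.
\begin{enumerate}[label=(\roman*)]
\item Its makespan PoA is at least $\ln U-\ln\ln U-3$ for all $U\ge3$.
\item Its total travel time PoA is at least $\sqrt U/4-1$.
\item Its PoA for $D_p$ is at least $(p+1)^{p+1}$ for all $p>0$.
\item For $0<\eps\le1$, the supremum of $\Xi(f)/\Xi(\tilde f)$ over all instances, all outcomes $f$ and all flows $\tilde f$ feasible for the capacities $\nu_e/(1+\eps)$ is at least $1+1/\eps$.
\end{enumerate}
\end{theorem}

\begin{proof}
In each case we bound the expected value of $f^\varphi$ from below, and the value of the reference flow from above uniformly in $\varphi$.

(i) Let $n=\lfloor U/\ln U\rfloor$ and $o_j=B=U/n\ge\ln U$. The reference flow has makespan at most $B+3$. The makespan of $f^\varphi$ is at least $X_1$, and $h_1\ge B\ln(n+1)\ge B(\ln U-\ln\ln U)$. The claim follows from $B/(B+3)\ge1-3/\ln U$.

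(ii) Let $n=2$ and $o_1=o_2=B=\sqrt{U+1}-1$. Add inflow of rate $1$ at $w_{\varphi(1)}$ during $[2+B,2+B+B^2]$, so that the total volume is $U$. In the reference flow this additional inflow meets no queue, and the total travel time is at most $2(B^2/2+3B)+B^2$. In $f^\varphi$, the edge $w_{\varphi(1)}t$ holds a volume of at least $X_1-B$ throughout that interval. Since $h_1=3B/2$, the expected total travel time is at least $B^3/2$. The ratio is at least $B^2/(4B+12)\ge(B-3)/4\ge\sqrt U/4-1$.

(iii) Let $o_j=Bj^{-1/(p+1)}$ and $H_n=\sum_{j\le n}1/j$. Comparison with an integral gives
\begin{equation}\label{eq:hardy}
h_i\ge(p+1)(o_i-o_n).
\end{equation}
The edges into $t$ have capacity $1$, so $D_p(f^\varphi)\ge\sum_iX_i^{p+1}/(p+1)$. By the inequalities of Jensen and Bernoulli,
\begin{align*}
\mathbb E[D_p(f^\varphi)]&\ge(p+1)^pB^{p+1}\sum_{i=1}^n\frac1i\Bigl(1-(i/n)^{1/(p+1)}\Bigr)^{p+1}\\
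&\ge(p+1)^pB^{p+1}\bigl(H_n-(p+1)^2\bigr).
\end{align*}
The reference flow has value at most $\sum_i(o_i+3)^{p+1}/(p+1)$, which is asymptotic to $B^{p+1}H_n/(p+1)$ as $B\to\infty$. Let first $B$ and then $n$ tend to infinity.

(iv) Let $\beta=1+\eps$, $o_j=Bj^{-1/2}$ and $b_i=\beta o_i/\eps$. As $\eps\le1$, we have $b_i\ge\beta o_i$. For each $i$ add inflow of rate $1/\beta$ at $w_{\varphi(i)}$ during $[2+\beta o_i,2+b_i]$. With capacities $\nu_e/\beta$, the reference flow empties the queue at $w_{\varphi(i)}$ by time $2+\beta o_i$, and the additional inflow never waits. Its total travel time is at most
\[
\sum_i\Bigl(\frac{\beta o_i^2}2+3o_i+\frac{b_i}\beta\Bigr)=\frac\beta2B^2H_n+O(B),
\]
where the implicit constant depends on $n$ and $\eps$. In $f^\varphi$, the volume on the edge $w_{\varphi(i)}t$ at time $2+r$ is at least $X_i-r+(r-\beta o_i)^+/\beta$ for $0\le r\le b_i$. A direct computation gives
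\[
\int_0^{b_i}\Bigl(2o_i-r+\frac{(r-\beta o_i)^+}\beta\Bigr)dr=2o_ib_i-\frac{b_i^2}2+\frac{(b_i-\beta o_i)^2}{2\beta}=\frac{\beta^2o_i^2}{2\eps}.
\]
By \eqref{eq:hardy} with $p=1$ we have $h_i\ge2o_i-2o_n$. Using $\sum_io_i\le2B\sqrt n$, we get
\[
\mathbb E[\Xi(f^\varphi)]\ge\sum_i\Bigl(\frac{\beta^2o_i^2}{2\eps}-2o_nb_i\Bigr)\ge\frac\beta\eps B^2\Bigl(\frac\beta2H_n-4\Bigr).
\]
As first $B$ and then $n$ tend to infinity, the ratio of the two bounds tends to $\beta/\eps=1+1/\eps$.
\end{proof}

The distribution over instances does not depend on the rule. Hence the same bounds hold in expectation for randomized online algorithms. Theorems~\ref{thm:exist}, \ref{thm:upper} and~\ref{thm:lower} together answer the question from the introduction.

\begin{cor}
In single-sink networks the price of shortsightedness is $(1+o(1))\ln U$ for the makespan, of order $\sqrt U$ for the total travel time, and exactly $(p+1)^{p+1}$ for $D_p$. Against capacities reduced by a factor $1+\eps\in(1,2]$, it is exactly $1+1/\eps$ for the total travel time. Marginal IDE achieve all of these guarantees simultaneously.\qed
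\end{cor}

Unlike the instantaneous travel times, the marginal costs depend on the moving flow. Some information beyond the queues is necessary for a logarithmic guarantee.

\begin{prop}\label{prop:queue}
Let $\gamma_e(\theta)$ be measurable costs that are determined by the network, the time $\theta$ and the queue lengths on $[0,\theta]$. Assume that every flow which is an IDE for $\gamma$ up to some time can be continued to an IDE for $\gamma$. Then for every integer $U\ge1$ the makespan PoA of these equilibria is at least $\sqrt U/3$.
\end{prop}

\begin{proof}
In Figure~\ref{fig:ex}, change the transit time of $st$ to $K=\lceil\sqrt U\rceil$. Add a node $s'$ and an edge $s't$ with transit time $1$ and capacity $U$. If all inflow is at $s$ and $s'$, at rates at most $U$, no queue forms before time $1$. So the active edges during $[0,1]$ do not depend on these rates.

Suppose that $st$ is active on a subset of $[0,1]$ of positive measure. Let flow enter during $[0,1]$ at rate $1$ at $s$ and at rate $U-1$ at $s'$. Some equilibrium uses $st$ and has makespan at least $K$, while the optimum is at most $3$. Otherwise let flow enter during $[0,1]$ at rate $U$ at $s$. Every equilibrium sends all of it through $vt$ and has makespan at least $U$, while the optimum is at most $K+1\le3\sqrt U$.
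\end{proof}

\section{Conclusions and Open Questions}

In single-sink networks, only a small part of the inefficiency of IDE is forced by ignorance of the future. Particles who follow currently cheapest paths under marginal costs reach the best worst-case guarantees available to any online rule: exactly for the moments of the arrival times and for the bicriteria bound, asymptotically for the makespan, and up to a constant factor for the total travel time.

Several questions remain. The difference $\hat c_e-c_e$ can be negative, and it would be useful to know whether natural nonnegative tolls give the same guarantees. Evaluating $\hat c$ requires solving a parametric cut problem for the whole network, and we have not shown that marginal IDE can be computed in polynomial time. The networks in our makespan lower bound grow with $U$, so we have not determined the best guarantee in terms of the number of edges alone. Finally, our arguments treat all particles as interchangeable and all queues as unbounded. We do not know the price of shortsightedness with several sinks or with spillback.

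\appendix
\section{List of Symbols}

\begin{center}\small
\begin{tabular}{@{}ll@{}}\toprule
Symbol & Description\\\midrule
$g_e$ & rate at which flow leaves the queue of $e$\\
$\FD$, $Z$ & volume in the network, volume delivered\\
$\Theta$, $\Xi$, $D_p$ & makespan, total travel time, $p$-th moment of arrival times\\
$P$, $d_\omega$ & set of places, free-flow distance from place $\omega$ to $t$\\
$x_\theta$, $a^R(x)$ & state at time $\theta$, least optimal $R$-cut\\
$L(x,R)$, $W(x)$ & volume that must miss the deadline $R$, optimal remaining travel time\\
$\pi_\omega$, $\pi_e^\circ$, $m_\omega$ & marginal costs of reaching the sink\\
$\hat c_e$ & instantaneous marginal cost of edge $e$\\
$\Lambda_T$, $Q$ & volume that must miss time $T$, rate of inflow that is late on entry\\
$\mu$, $\alpha$ & measure on the particles, quoted arrival time\\\bottomrule
\end{tabular}
\end{center}

\section{Omitted Proofs}\label{app:proofs}

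\begin{proof}[Proof of Lemma~\ref{lem:eat}]
Let $N$ be a positive integer and $\Delta=1/N$. We form a static network with nodes $(\omega,i)$ for $\omega\in P$ and $0\le i\le J$. The supply of $(\omega,i)$ is the $\bar x$-mass of the points $(\omega,r)$ with $(i-1)\Delta<r\le i\Delta$. The arcs are
\begin{itemize}
\item $(\omega,i)\to(\omega,i+1)$ for $\omega\ne t$, of infinite capacity,
\item $(v,i)\to(e,i)$ for $e\in\delta_v^+$, of infinite capacity,
\item \emph{transit arcs} $(e,i)\to(w,i+1+N\tau_e)$ for $e=vw$, of capacity $\nu_e\Delta$.
\end{itemize}
Choose $J$ so large that the supplies account for all of $\bar x$ and can be routed to the copies of $t$. Open these copies as sinks in the order $(t,0),(t,1),\dots$, and augment to a maximum flow each time. Augmentation never reduces the inflow of an open sink. We thus obtain one static flow that delivers all supply and, for every $j$, maximizes the amount reaching $(t,0),\dots,(t,j)$; compare~\cite{Minieka}.

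\emph{The static flow is nearly optimal.} Fix $j\le J$. By the max-flow min-cut theorem, the supply not delivered to $(t,0),\dots,(t,j)$ equals the supply of some node set $X$ avoiding these sinks, minus the capacity of the arcs leaving $X$. No arc leads to a lower layer, so we may assume that $X$ contains all layers above $j$. No infinite arc leaves $X$. Hence $X=\{(\omega,i):i\ge i_\omega\}$, where $0\le i_\omega\le j+1=i_t$ and $i_e\le i_v$ for $e\in\delta_v^+$. The arcs leaving $X$ have capacity
\[
C=\sum_{e=vw}\nu_e\Delta\,(i_w-i_e-N\tau_e-1)^+ .
\]
The vector $a_\omega=(i_\omega-1)^+\Delta$ is a $j\Delta$-cut, and the supply of $X$ is at most $\bar x(a)$. Since $a_w-a_e\le(i_w-i_e)^+\Delta$, we have $\capa(a)\le C+\Delta\nu(E)$. The undelivered supply is therefore at most $L(\bar x,j\Delta)+\Delta\nu(E)$.

\emph{A feasible flow is at least as fast.} For $e\in\delta_v^+$, let $n_e(i)$ be the static flow on the arcs $(v,i')\to(e,i')$ with $i'\le i$, and let $n_v(i)=\sum_{e\in\delta_v^+}n_e(i)$. By linear interpolation choose non-decreasing functions $\rho_e\colon[0,\infty)\to[0,\infty)$ with $\sum_{e\in\delta_v^+}\rho_e(z)=z$ and $\rho_e(n_v(i))=n_e(i)$. Let $A_v(r)$ be the volume that arrives at $v$ or enters the network there during $[\theta,\theta+r]$. Continue the given flow by
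\[
F_e^+(\theta+r)=F_e^+(\theta)+\rho_e(A_v(r))
\]
and by \eqref{eq:min}. Since all $\tau_e\ge1$, this defines a feasible flow by recursion over intervals of length one.

Let $B_e(i)$ be the volume leaving the queue of $e$ during $[\theta,\theta+i\Delta]$. We claim that $B_e(i)$ is at least the static flow on the transit arcs leaving $(e,0),\dots,(e,i-1)$. This is trivial for $i=0$. Suppose that it holds up to $i$. For every node $w$, the volume $A_w(i\Delta)$ consists of the supplies of $(w,0),\dots,(w,i)$ and the volumes $B_e((i-N\tau_e)^+)$ for $e\in\delta_w^-$. It is therefore at least the amount that the static flow has made available at $w$ up to layer $i$. In particular $A_v(i\Delta)\ge n_v(i)$, so a volume of at least $n_e(i)$ enters $e$ during $[\theta,\theta+i\Delta]$. In the next $\Delta$ time units the queue either operates at capacity throughout or is empty at some moment. Thus
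\[
B_e(i+1)\ge\min\{B_e(i)+\nu_e\Delta,\ q_e(\theta)+n_e(i)\}.
\]
Both terms are at least the static flow on the transit arcs leaving $(e,0),\dots,(e,i)$. This proves the claim.

Taking $w=t$ in the argument above shows that $A_t(j\Delta)$ is at least the amount the static flow delivers up to layer $j$. For $R\ge\delta$ and $j=\lfloor R/\Delta\rfloor\le J$, Lemma~\ref{lem:cuts}(a) now gives
\[
\FD(\theta+R)=|\bar x|-A_t(R)\le L(\bar x,j\Delta)+\Delta\nu(E)\le L(\bar x,R)+3\Delta\nu(E).
\]
For larger $R$ the network is empty. Choosing $N\ge3\nu(E)/\eta$ completes the proof.
\end{proof}

\end{document}
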